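\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Io}{\mathcal{I}_e^{\circ}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Invariant measures for the two-lane exclusion process:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Amir, Bahadoran, Busani and Saada on
the extremal invariant measures of the exclusion process on
$\Z\times\{0,1\}$. These are \textit{(i)} Bernoulli product measures,
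\textit{(ii)} shock measures from density $0$ to density $2$, and
\textit{(iii)} shock measures of amplitude $1$, with bounds on the number of
shock measures up to translations. The proof rests on one balance equation for
the maximum of two coupled configurations. It expresses the total rate at which
discrepancies coalesce as a difference of two values of the flux function.
It also shows that there is no shock measure when the flux vanishes
identically, as those authors conjectured.
\end{abstract}

\section{Introduction}\label{sec:intro}

The simple exclusion process (SEP) of Spitzer \cite{spi} describes random
walkers that are not allowed to jump onto one another. For translation
invariant kernels on $\Z$, its invariant measures are largely understood.
Liggett \cite{lig76} determined them by coupling for mean zero kernels and for
nearest neighbour kernels. For irreducible kernels with positive mean, Bramson,
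Liggett and Mountford \cite{blm} proved that the extremal ones are the Bernoulli
measures and the translates of at most one further measure, whose density goes
from $0$ at $-\infty$ to $1$ at $+\infty$. Such measures are constructed in
\cite{fls,bm}. Much less is known on $\Z^2$, and Bramson and Liggett \cite{bl}
proposed ladders as an intermediate case.

Amir, Bahadoran, Busani and Saada \cite{abbs} treated the ladder with two lanes
and six arbitrary rates. They showed that an extremal invariant measure is
either a product measure $\nu_\rho$ with $\rho\in[0,2]$ particles per column,
or a \emph{shock measure}, which approaches $\nu_{\rho^-}$ on the far left and
$\nu_{\rho^+}$ on the far right, with $|\rho^+-\rho^-|\in\{1,2\}$. They also
bounded the number of shock measures. See \cite{rvw} for symmetric lanes, and
\cite{abbs2} for the hydrodynamic limit. We know of no other proof of this
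classification.

We prove it here for all values of the rates. Let $G$ be the flux function of
the model, and take a stationary coupling of two invariant measures with
asymptotic densities $\rho^\pm$ and $\sigma^\pm$. We show that the total rate
$K$ at which its discrepancies coalesce is
\begin{equation}\label{eq:intro}
K=G(\rho^-\vee\sigma^-)-G(\rho^+\vee\sigma^+).
\end{equation}
This formula, and the local identity behind it (Lemma \ref{lem:balance}),
replace most of the machinery of \cite{abbs}.
\begin{itemize}
\item A measure is compared with its translate by a Gronwall inequality.
The estimates on tagged discrepancies and finite propagation that \cite{abbs}
adapts from \cite{blm} are not needed.
\item Two measures with the same shock are ordered because the right side of
\eqref{eq:intro} vanishes. In \cite{abbs} this takes a second pass through
those estimates.
\item Formula \eqref{eq:intro} gives a \emph{strict} entropy condition for
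shocks, which also settles the cases where $G\equiv0$.
\end{itemize}
Three other parts become elementary. The kernel that lacks irreducibility is
handled once, by two monotone particle counts, with no weakened order relation
and no classification or convergence theorem for a single lane. The second
blocking measure comes from compactness, with no tightness estimate. The
equation $G(\rho)=G(\rho+1)$ is solved by one algebraic identity, with no
derivative of $G$.

The overall plan is that of \cite{abbs}: compare a measure with its translate,
show that it is a shock of integer amplitude, select shocks by an entropy
condition, and count. The comparison with a translate, the idea of letting the
coupling run before counting discrepancies, and the squeezing between
consecutive translates go back to \cite{blm}. The exclusion of opposite
discrepancies is due to \cite{lig76}, whose mean zero theorem is the model for
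our case $G\equiv0$. Lemma \ref{lem:balance} is a form of Liggett's discrepancy
count. It is the microscopic version \cite{rez} of Kru\v{z}kov's entropy
inequality \cite{kru}, written with a maximum as in \cite{cm}, and the weighted
estimate that we draw from it imitates the usual proof of local $L^1$
contraction.

Section \ref{sec:model} contains the model and the statements. Translation
invariant measures are treated in Section \ref{sec:ti}. Section \ref{sec:main}
reduces the main theorem to five steps, which are proved in Section
\ref{sec:inter}. We do not discuss the extensions to more lanes given in
\cite{abbs}.

\section{Model and results}\label{sec:model}

\subsection{The two-lane SEP}

Let $V=\Z\times\{0,1\}$ and $\X=\{0,1\}^V$. The site $(z,i)$ lies in column $z$
and on lane $i$, and $\overline\eta(z)=\eta(z,0)+\eta(z,1)$. The jump kernel
$\pi$ is zero except for
\begin{align*}
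\pi((z,i),(z+1,i))&=d_i, & \pi((z,0),(z,1))&=p,\\
\pi((z,i),(z-1,i))&=l_i, & \pi((z,1),(z,0))&=q,
\end{align*}
where all rates are nonnegative, $d_i+l_i>0$ and $p+q>0$. Let $T_{xy}\eta$ be
the configuration obtained from $\eta$ by putting $\eta(x)\wedge\eta(y)$ at $x$
and $\eta(x)\vee\eta(y)$ at $y$. The two-lane SEP is the Feller process with
generator
\[
Lf(\eta)=\sum_{x,y\in V}\pi(x,y)\,[f(T_{xy}\eta)-f(\eta)].
\]
The drift on lane $i$ is $\gamma_i=d_i-l_i$. By reflection, exchange of lanes
and exchange of particles with holes, we may and do assume, as in \cite{abbs},
that
\begin{equation}\label{eq:wlog}
\gamma_0\ge0,\qquad \gamma_0+\gamma_1\ge0,\qquad p\ge q,\qquad p>0.
\end{equation}
We call the case $l_0=l_1=q=0$ \emph{degenerate}.

Put $(\tau_n\eta)(z,i)=\eta(z+n,i)$ and $\tau=\tau_1$, and let $\tau_n\mu$ be
the image of a measure $\mu$. The \emph{orbit} of $\mu$ is
$\{\tau_n\mu:n\in\Z\}$. We write $\I$ for the invariant probability measures,
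$\Sh$ for the translation invariant ones, and a subscript $e$ for extreme
points.

\subsection{Invariant measures for two-lane SEP}

\subsubsection{Translation invariant measures}

For each $\rho\in[0,2]$ there is exactly one pair $(\rho_0,\rho_1)\in[0,1]^2$
with
\begin{equation}\label{eq:vertical}
\rho_0+\rho_1=\rho,\qquad p\rho_0(1-\rho_1)=q\rho_1(1-\rho_0)
\end{equation}
(see Subsection \ref{sub:par}). Let $\nu_\rho$ be the product measure with
density $\rho_i$ on lane $i$.

\begin{theorem}\label{thm:ti}
$(\I\cap\Sh)_e=\{\nu_\rho:0\le\rho\le2\}$.
\end{theorem}

\subsubsection{Structure of invariant measures}

A measure $\mu$ has \emph{end densities} $(\rho^-,\rho^+)$ if
$\tau_n\mu\to\nu_{\rho^\pm}$ weakly as $n\to\pm\infty$. If $\rho^-\ne\rho^+$,
this pair is a \emph{shock} of \emph{amplitude} $|\rho^+-\rho^-|$, and $\mu$ is
a $(\rho^-,\rho^+)$-\emph{shock measure}. Among the shocks of amplitude $1$ of
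elements of $\I_e$, let $\Rr'$ be the set of those that belong to
$\{(0,1),(1,0),(1,2),(2,1)\}$, and $\Rr$ the set of the others. Let $Bl_2$ be
the set of $(0,2)$-shock measures in $\I_e$.

Let $\X_2$ be the countable set of configurations that are empty far to the
left and full far to the right. A \emph{blocking measure} is an invariant
measure carried by $\X_2$. In the degenerate case, let $\X_*$ be the set of
configurations of $\X_2$ in which no jump is possible, namely
\[
\eta(z,0)=\mathbf 1_{\{z>m\}},\qquad \eta(z,1)=\mathbf 1_{\{z>n\}},\qquad
m,n\in\Z,\ m\ge n.
\]
In all other cases put $\X_*=\emptyset$. The main theorem is the following.

\begin{theorem}\label{thm:main}
(i) For each $(\rho^-,\rho^+)\in\Rr\cup\Rr'$ there is a
$(\rho^-,\rho^+)$-shock measure $\nu_{\rho^-,\rho^+}$ such that
\[
\I_e=\{\nu_\rho:0\le\rho\le2\}\cup Bl_2\cup
\{\tau_z\nu_{\rho^-,\rho^+}:z\in\Z,\ (\rho^-,\rho^+)\in\Rr\cup\Rr'\}.
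\]
(ii) Moreover:
\begin{itemize}
\item[(a)] $Bl_2$ is stable under translations. In the degenerate case,
$Bl_2=\{\delta_\eta:\eta\in\X_*\}$. Otherwise $Bl_2$ is empty or consists of
exactly two orbits, and if one of its elements is a blocking measure, all are.
\item[(b)] $Bl_2=\emptyset$ if $q\gamma_0+p\gamma_1<0$.
\item[(c)] $|\Rr|\le1$ and $|\Rr'|\le2$.
\item[(d)] $\Rr'=\emptyset$ if $q>0$ and $\gamma_0+\gamma_1\ne0$.
$\Rr=\emptyset$ if $\gamma_0+\gamma_1=0$, and also if $q=0$ and
$\gamma_0\ne\gamma_1$. Hence $|\Rr\cup\Rr'|\le2$ unless $q=0$ and
$\gamma_0=\gamma_1>0$. In that case $\Rr\subset\{(3/2,1/2)\}$.
\item[(e)] $\I_e=\{\nu_\rho:0\le\rho\le2\}$ if
\begin{equation}\label{eq:zero}
\gamma_0=\gamma_1=0,\qquad\text{or}\qquad p=q\ \text{ and }\ \gamma_0+\gamma_1=0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:ti} is \cite[Theorem 2.1]{abbs}, and Theorem \ref{thm:main}
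contains \cite[Theorem 2.2]{abbs}. There, (c) and (d) are stated outside three
exceptional families of rates, and (a) gives ``at most two'' orbits unless a
blocking measure exists. The second case of (e) is the first conjecture in the
list of open questions that follows \cite[Theorem 2.3]{abbs}.
\end{remark}

\subsubsection{Explicit cases}

The remaining assertions of \cite[Theorem 2.3]{abbs} follow quickly, so we
include them. They play no part in the proof of Theorem \ref{thm:main}. On
$\X_2$ the quantity
$H(\eta)=\sum_{z\le0}\overline\eta(z)-\sum_{z>0}[2-\overline\eta(z)]$
is conserved. Put $\beta_0=2(\sqrt{52}-7)^{1/2}$ and
$r_0=(1-\beta_0)/(1+\beta_0)$.

\begin{theorem}\label{thm:explicit}
(i) If $\gamma_0,\gamma_1>0$, all elements of $Bl_2$ are blocking measures.

(ii) Let $q>0$ and $d_0/l_0=d_1/l_1=\theta\in(1,\infty]$. Let $m$ be the product
measure under which the odds that $(z,i)$ is occupied are $\theta^z(p/q)^i$,
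with $\infty^0=1$. Then $Bl_2$ consists of the translates of $m(\cdot\mid H=0)$
and $m(\cdot\mid H=1)$.

(iii) $\Rr=\Rr'=\emptyset$ when $(\gamma_0/(\gamma_0+\gamma_1),\,q/p)$ lies in a
certain open set containing $\{1/2\}\times(0,r_0)$.

(iv) Let $q=0$. Then $Bl_2=\emptyset$ outside the degenerate case. The set
$\Rr'$ contains $(0,1)$ iff $\gamma_1>0$, contains $(1,0)$ iff $\gamma_1<0$,
contains $(1,2)$ iff $\gamma_0>0$, and does not contain $(2,1)$. For the first
two shocks, lane $0$ is empty and lane $1$ carries a single-lane blocking
measure (reflected if $\gamma_1<0$). For the third, lane $1$ is full and lane
$0$ carries such a measure.
\end{theorem}

\section{Proof of Theorem \ref{thm:ti}}\label{sec:ti}

\subsection{Parametrization, invariance and flux}\label{sub:par}

Set
\[
u=\rho-1,\qquad \beta=\frac{p-q}{p+q}\in[0,1],\qquad
w=w(u)=\sqrt{1-\beta^2+\beta^2u^2}\ge|u|.
\]
With $\rho_0=(1+u-v)/2$ and $\rho_1=(1+u+v)/2$, conditions \eqref{eq:vertical}
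become $\beta(1-u^2+v^2)=2v$ and $|u|+|v|\le1$. Their only solution is
\begin{equation}\label{eq:v}
v=\frac{\beta(1-u^2)}{1+w},\qquad\text{and then}\qquad \beta v=1-w.
\end{equation}
The measure $\nu_\rho$ is invariant for the jumps along each lane
\cite[Theorem VIII.2.1]{ips}, and by \eqref{eq:vertical} it is reversible for
the jumps within each column. Hence $\nu_\rho\in\I\cap\Sh$.

We have $L\overline\eta(z)=j_{z-1}(\eta)-j_z(\eta)$, where the current is
\[
j_z(\eta)=\sum_{i=0,1}\Big\{d_i\,\eta(z,i)[1-\eta(z+1,i)]
-l_i\,\eta(z+1,i)[1-\eta(z,i)]\Big\}.
\]
The \emph{flux function} is
$G(\rho)=\nu_\rho(j_0)=\gamma_0\rho_0(1-\rho_0)+\gamma_1\rho_1(1-\rho_1)$.

\subsection{Coupling and discrepancies}

In the basic coupling, Poisson clocks of rates $\pi(x,y)$ apply $T_{xy}$ to
several copies of the process at once. This preserves the sitewise order. The
generator for two copies is denoted by $\tL$. A Borel set is \emph{absorbing} if
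the process started in it stays in it. We use the following standard facts, for
one, two or three copies.
\begin{itemize}
\item[(F1)] Let $\lambda_t$ be the law at time $t$. All limit points of
$T^{-1}\int_0^T\lambda_t\,dt$ as $T\to\infty$, or of
$\eps\int_0^\infty e^{-\eps t}\lambda_t\,dt$ as $\eps\to0$, are invariant,
because the mean of the generator applied to a local function is $O(1/T)$ or
$O(\eps)$. They inherit from $\lambda_0$ any invariant marginal, translation
invariance, and the property of being carried by a closed absorbing set.
\item[(F2)] An invariant law stays invariant when conditioned on an absorbing
set or on its complement, since the indicator of the set is monotone and
stationary, hence constant in time. So this conditioning does not change a
marginal that lies in $\I_e$, and a conserved quantity is a.s.\ constant under
an element of $\I_e$.
\item[(F3)] Every invariant law is a mixture of extremal ones (Choquet's
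theorem). An invariant law is extremal iff its stationary process is ergodic
\cite[Theorem B52]{sis}, so its marginals are then extremal too.
\item[(F4)] The stochastic order $\mu\le\mu'$ holds iff some coupling satisfies
$\eta\le\xi$ a.s.\ \cite[Theorem II.2.4]{ips}.
\end{itemize}

A \emph{discrepancy} of $(\eta,\xi)$ is a site where $\eta-\xi\neq0$. Let
$E_{xy}$ be the set of pairs with discrepancies of opposite signs at $x$ and
$y$. On $E_{xy}$ the map $T_{xy}$ makes these two coalesce. The coalescence rate
in column $z$, and the total rate under a law $\lambda$, are
\[
\kappa_z=\sum_{x\in\{z\}\times\{0,1\}}\ \sum_{y\in V}\pi(x,y)\mathbf 1_{E_{xy}},
\qquad K(\lambda)=\sum_{z\in\Z}\lambda(\kappa_z).
\]

\begin{lemma}\label{lem:balance}
With $\zeta=\eta\vee\xi$,
\begin{equation}\label{eq:balance}
\tL\,\overline\zeta(z)=j_{z-1}(\zeta)-j_z(\zeta)-\kappa_z .
\end{equation}
\end{lemma}

\begin{proof}
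The configurations $T_{xy}\eta\vee T_{xy}\xi$ and $T_{xy}\zeta$ agree outside
$x$. The first occupies $x$ iff one of $\eta,\xi$ occupies both $x$ and $y$. The
second occupies $x$ iff $\zeta$ occupies both. So they differ exactly on
$E_{xy}$, where the first has one particle fewer at $x$.
\end{proof}

\subsection{Irreducibility and order}

\begin{lemma}\label{lem:order}
Let $\lambda$ be an invariant coupling with $K(\lambda)=0$. Then, $\lambda$-a.s.,
$\eta\le\xi$, or $\xi\le\eta$, or one of $\eta,\xi$ lies in $\X_*$.
\end{lemma}

\begin{proof}
If $E$ is a $\lambda$-null cylinder set, then
$0=\lambda(\tL\mathbf 1_E)=\sum\pi(x,y)\lambda(T_{xy}^{-1}E)$. Hence the support
$\Sigma$ of $\lambda$ is stable under each $T_{xy}$ with $\pi(x,y)>0$. Write
$x\to y$ if a path of such edges leads from $x$ to $y$. We claim that
\begin{equation}\label{eq:claim}
\Sigma\cap E_{xy}=\emptyset\quad\text{whenever }x\to y.
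\end{equation}
If not, take a counterexample whose path $x=x_0,\dots,x_n=y$ is as short as
possible. Then $n\ge2$ because $K(\lambda)=0$, and $\eta=\xi$ at the inner
sites. If $x_1$ is empty, $T_{x_0x_1}$ moves the discrepancy from $x_0$ to
$x_1$. If $x_1$ is occupied, applying $T_{x_1x_2},\dots,T_{x_{n-1}x_n}$ in this
order moves the discrepancy from $x_n$ to $x_{n-1}$. Either way we get a shorter
counterexample. This proves \eqref{eq:claim}.

Outside the degenerate case, any two sites satisfy $x\to y$ or $y\to x$. This is
clear within a lane, and between lanes if $q>0$. If $q=0$, then
$(z,0)\to(z',1)$ for all $z,z'$, because $d_0>0$ and $l_0+l_1>0$. So all pairs in
$\Sigma$ are ordered.

In the degenerate case, let $(\eta,\xi)\in\Sigma$ be unordered. By
\eqref{eq:claim}, the discrepancies of one sign all lie on lane $1$, strictly to
the left of those of the other sign, which all lie on lane $0$. Let $(m,1)$ be
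the last of the former and $(n,0)$ the first of the latter. Each common hole to
the right of $(m,1)$ can be brought leftwards to shift that discrepancy one step
to the right. By \eqref{eq:claim} it cannot reach $(n,1)$, so lane $1$ has
finitely many such holes. In the same way, lane $0$ has finitely many particles
to the left of $n$. Thus, for each $z$ and in both configurations, the two counts
\[
\#\{\text{particles of lane $0$ in }(-\infty,z]\},\qquad
\#\{\text{holes of lane $1$ in }[z,\infty)\}
\]
are finite. These counts never increase in time, so by stationarity they are
a.s.\ constant. But any jump lowers one of them, since it starts on lane $0$ or
ends on lane $1$. Hence, a.s.\ on unordered pairs, no jump is possible in $\eta$
or in $\xi$. One of the two has a hole at $(m,1)$ and a particle at $(n,0)$. It
is then empty up to column $m$ and full from column $n$ on, so it lies in $\X_*$.
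\end{proof}

\subsection{Proof of characterization}

For $n\ge1$, let $M_n(\eta)$ and $M_{-n}(\eta)$ be the averages of
$\overline\eta$ over $[1,n]$ and $[-n,-1]$. Let $M=\limsup_{n\to+\infty}M_n$ be
the \emph{density}. Under an element of $\Sh$, the ergodic theorem gives
$M_{\pm n}\to M$ a.s. Up to a fixed time, the number of rings at the boundary of
$[1,n]$ is Poisson with a mean that does not depend on $n$, so it is a.s.\
$o(n)$. Therefore
\begin{equation}\label{eq:conserved}
\limsup_k M_{n_k}\ \text{ is conserved, for any fixed sequence with }
|n_k|\to\infty .
\end{equation}

\begin{lemma}\label{lem:homog}
Let $\Lambda$ be an invariant and translation invariant coupling under which
$M(\eta)=\rho$ and $M(\xi)=\sigma$ a.s., with $\rho\le\sigma$. Then
$\eta\le\xi$ a.s. In particular $\eta=\xi$ a.s.\ if $\rho=\sigma$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:balance} gives $K(\Lambda)=0$. The marginals do not charge
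$\X_*$, which is countable and whose points have infinitely many translates. So
the pair is a.s.\ ordered, by Lemma \ref{lem:order}. The event
$E=\{\eta\ge\xi\}$ is translation invariant, so
$\Lambda(\mathbf 1_E[\overline\eta(z)-\overline\xi(z)])
=(\rho-\sigma)\Lambda(E)\le0$ for all $z$. Hence $\eta=\xi$ a.s.\ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ti}]
Let $\mu\in\I\cap\Sh$ have a.s.\ constant density $\rho$. Applying (F1) to
$\mu\otimes\nu_\rho$, and then Lemma \ref{lem:homog}, we find that
\begin{equation}\label{eq:constant}
\mu=\nu_\rho .
\end{equation}
If $\mu\in(\I\cap\Sh)_e$, its density is constant, since conditioning on
$\{M\le c\}$ or on its complement keeps it in $\I\cap\Sh$. Conversely,
$\nu_\rho$ is ergodic under $\tau$, hence extremal.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:explicit}}\label{sec:main}

\subsection{Main ideas}

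Let $\Io=\I_e\setminus\{\delta_\eta:\eta\in\X_*\}$, which is all of $\I_e$
outside the degenerate case. Points of $\X_*$ are absorbing, so by (F2) the
elements of $\Io$ do not charge $\X_*$. Conditioning on $\{\eta\le\xi\}$ or on
$\{\xi\le\eta\}$ in Lemma \ref{lem:order} now gives the principle that drives
the proof:
\begin{equation}\label{eq:principle}
\begin{array}{c}
\text{if $\mu,\mu'\in\Io$ have an invariant coupling with $K=0$,}\\
\text{then $\mu\le\mu'$ or $\mu'\le\mu$.}
\end{array}
\end{equation}
Step one constructs such a coupling for $\mu$ and $\tau\mu$. Step two deduces
that $\mu$ has end densities. From then on $K$ can be computed exactly, which is
Step three. Step four counts the measures with a given shock, and Step five
counts the possible shocks.

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textit{Step one: comparison with a translate.}
\begin{proposition}\label{prop:shift}
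If $\mu\in\Io$, then $\mu\le\tau\mu$ or $\tau\mu\le\mu$.
\end{proposition}

\noindent\textit{Step two: end densities.}
\begin{proposition}\label{prop:ends}
Every $\mu\in\Io$ has end densities, and $\mu=\nu_\rho$ if both equal $\rho$.
Every $\nu_\rho$ belongs to $\Io$.
\end{proposition}

\noindent\textit{Step three: the coalescence rate.}
\begin{proposition}\label{prop:rate}
Let $\mu,\mu'\in\I$ have end densities $(\rho^-,\rho^+)$ and
$(\sigma^-,\sigma^+)$. Every invariant coupling $\lambda$ of $\mu$ and $\mu'$
satisfies
\[
K(\lambda)=G(\rho^-\vee\sigma^-)-G(\rho^+\vee\sigma^+).
\]
\end{proposition}

\begin{corollary}\label{cor:entropy}
Two elements of $\Io$ with the same shock are ordered. The shock of an element
of $\Io$ satisfies, for all $c$ strictly between $\rho^-$ and $\rho^+$,
\begin{equation}\label{eq:entropy}
G(\rho^-)=G(\rho^+),\qquad (\rho^+-\rho^-)\,[G(c)-G(\rho^+)]>0 .
\end{equation}
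\end{corollary}

\noindent\textit{Step four: measures with a given shock.}
\begin{proposition}\label{prop:count}
Let $\mu\in\Io$ be a shock measure of amplitude $k$. Then $k\in\{1,2\}$, and the
elements of $\Io$ with the same shock form at most $k$ orbits. If $k=2$, some
$\mu'\in\I_e$ outside the orbit of $\mu$ has the same shock, and is a blocking
measure if $\mu$ is one.
\end{proposition}

\noindent\textit{Step five: the flux function.}
\begin{proposition}\label{prop:flux}
(i) $G(0)=G(2)=0\le G(1)$, and $G(1)=0$ iff $q=0$ or $\gamma_0+\gamma_1=0$.

(ii) If $q\gamma_0+p\gamma_1<0$, then $G(\rho)<0$ for small $\rho>0$.

(iii) If $q=0$, then $G(\rho)=\gamma_1\rho(1-\rho)$ and
$G(\rho+1)=\gamma_0\rho(1-\rho)$ for $\rho\in[0,1]$.

(iv) Under \eqref{eq:zero}, $G\equiv0$.

(v) Let $q>0$ and suppose that \eqref{eq:zero} fails. The equation
$G(\rho)=G(\rho+1)$ has at most one solution in $(0,1)$, and none if
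$\gamma_0+\gamma_1=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The measures $\delta_\eta$ with $\eta\in\X_*$ lie in $Bl_2$. By Steps two to
four, the rest of $\I_e$ consists of the $\nu_\rho$ and of shock measures of
amplitude $1$ or $2$ that satisfy \eqref{eq:entropy}, with one orbit for each
shock of amplitude $1$ that occurs. The shock $(2,0)$ would require $G(1)<0$,
which is false. This proves (i). Under \eqref{eq:zero} the model is not
degenerate and no shock satisfies \eqref{eq:entropy}, which proves (e). From now
on we assume that \eqref{eq:zero} fails.

A $(0,2)$-shock measure in $\Io$ requires $G>0$ on $(0,2)$. This fails if $q=0$,
which gives (a) in the degenerate case. The other case of (a) is Proposition
\ref{prop:count}. It also fails if $q\gamma_0+p\gamma_1<0$. Then $\gamma_1<0$,
so the model is not degenerate, and (b) follows.

By \eqref{eq:entropy}, a shock between $\rho$ and $\rho+1$ requires
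$G(\rho)=G(\rho+1)$, and only one of its two orientations can occur. The values
$\rho=0$ and $\rho=1$ give $|\Rr'|\le2$, and $\Rr'=\emptyset$ when $G(1)>0$. The
set $\Rr$ comes from solutions $\rho\in(0,1)$. These are counted by Proposition
\ref{prop:flux}(v) if $q>0$. If $q=0$ and $\gamma_0\ne\gamma_1$, there are none,
by Proposition \ref{prop:flux}(iii). Finally, let $q=0$ and
$\gamma_0=\gamma_1>0$. Then $G(1)<G(\rho)$, so the shock is $(\rho+1,\rho)$.
Since $G$ has period $1$, \eqref{eq:entropy} forces $G(\rho)=\max G$, that is,
$\rho=1/2$. This proves (c) and (d).
\end{proof}

\section{Proofs of intermediate results}\label{sec:inter}

\subsection{Steps one to four}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Put $a_z=\overline{\eta\vee\xi}(z)-\overline\xi(z)\ge0$ and
$g_z=j_z(\eta\vee\xi)-j_z(\xi)$, and let $C=4\max_i(d_i+l_i)$. By
\eqref{eq:balance} and the definition of $j_z$,
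\[
\tL a_z=g_{z-1}-g_z-\kappa_z,\qquad |g_z|\le\tfrac C4(a_z+a_{z+1}).
\]
For $0<\eps\le1$ let $F=\sum_n e^{-\eps|n|}a_n$. Two consecutive weights differ
by at most $2\eps$ times the smaller one, so summation by parts gives
\begin{equation}\label{eq:gronwall}
\tL F\le C\eps F-e^{-\eps|z|}\kappa_z\qquad\text{for every }z .
\end{equation}
Let $\phi_s(\eta)$ be the mean of $a_0$ at time $s$ for the coupled process
started from $(\eta,\tau\eta)$. It is a continuous function of $\eta$. Let
$\lambda_t$ be the law of this process at time $t$ when $\eta$ has law $\mu$.
Differentiating $e^{-C\eps t}\lambda_t(F)$ and using \eqref{eq:gronwall}, we get,
for all $s\ge0$,
\begin{equation}\label{eq:integrated}
e^{-\eps|z|}\int_s^\infty e^{-C\eps t}\lambda_t(\kappa_z)\,dt
\ \le\ \lambda_s(F)\ =\ \sum_n e^{-\eps|n|}(\tau_n\mu)(\phi_s).
\end{equation}
Let $\eps\to0$ along a sequence for which
\[
C\eps\int_0^\infty e^{-C\eps t}\lambda_t\,dt\to\lambda,\qquad
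\frac\eps2\sum_n e^{-\eps|n|}\tau_n\mu\to\overline\mu .
\]
Then $\lambda$ is an invariant coupling of $\mu$ and $\tau\mu$, and
$\overline\mu\in\I\cap\Sh$. Neither depends on $s$. Multiply
\eqref{eq:integrated} by $C\eps$. The omitted time interval $[0,s]$ contributes
$O(\eps s)$, so in the limit
\begin{equation}\label{eq:bound}
\lambda(\kappa_z)\le2C\,\overline\mu(\phi_s)\qquad\text{for all }z\in\Z,\ s\ge0.
\end{equation}
Now $\nu_\rho(\phi_s)$ is the mean of $a_0$ at time $s$ for a translation
invariant coupling of $\nu_\rho$ with itself. By (F1) and Lemma \ref{lem:homog},
$T^{-1}\int_0^T\nu_\rho(\phi_s)\,ds\to0$. By Theorem \ref{thm:ti},
$\overline\mu$ is a mixture of the $\nu_\rho$, so by dominated convergence the
same holds for $\overline\mu$. Averaging \eqref{eq:bound} over $s$ gives
$K(\lambda)=0$, and \eqref{eq:principle} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ends}]
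By Step one the sequence $\tau_n\mu$ is monotone. So as $n\to+\infty$ it
converges to some $\mu_+\in\I\cap\Sh$ that is comparable with $\mu$. Take an
ordered coupling of $\eta\sim\mu$ and $\xi\sim\mu_+$. Then
\[
\mathbb E\,|M_n(\eta)-M_n(\xi)|=|\mu(M_n)-\mu_+(M_n)|\to0 ,
\]
so $M_{n_k}(\eta)\to M(\xi)$ a.s.\ along some fixed sequence $n_k\to+\infty$. By
\eqref{eq:conserved} and (F2), $\limsup_kM_{n_k}(\eta)$ is a.s.\ a constant
$\rho^+$. Thus $\mu_+$ has constant density, and $\mu_+=\nu_{\rho^+}$ by
\eqref{eq:constant}. The left end is treated in the same way. If
$\rho^-=\rho^+$, the monotone sequence $\tau_n\mu$ is constant, so
$\mu=\nu_{\rho^+}$.

Next, write $\nu_\rho$ as a mixture of elements of $\I_e$. Under almost every
component, $M_{\pm n}\to\rho$ a.s. Such a component lies in $\Io$ and has end
densities $(\rho,\rho)$, so it equals $\nu_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
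Let $J(z)=\lambda[j_z(\eta\vee\xi)]$. By \eqref{eq:balance},
$\lambda(\kappa_z)=J(z-1)-J(z)$. So $J$ is bounded and nonincreasing, and
$K(\lambda)=J(-\infty)-J(+\infty)$. A limit point $\Lambda$ of
$n^{-1}\sum_{z=1}^n\tau_z\lambda$ is an invariant and translation invariant
coupling of $\nu_{\rho^+}$ and $\nu_{\sigma^+}$. By Lemma \ref{lem:homog},
$\eta\vee\xi$ has law $\nu_{\rho^+\vee\sigma^+}$ under $\Lambda$. Hence
$J(+\infty)=G(\rho^+\vee\sigma^+)$, and likewise at $-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
Let $\mu\in\Io$ have the shock $(\rho^-,\rho^+)$. By invariance, $\mu(j_z)$ does
not depend on $z$, so $G(\rho^-)=G(\rho^+)$. By (F1), $\mu$ has an invariant
coupling with any $\mu'\in\Io$. If $\mu'$ has the same shock, then $K=0$ by
Proposition \ref{prop:rate}, and \eqref{eq:principle} applies. If $\mu'=\nu_c$
with $c$ strictly between $\rho^-$ and $\rho^+$, the two measures are not
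ordered, so $K>0$. That is, $G(\rho^-\vee c)>G(\rho^+\vee c)$, which is the
inequality in \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
For $\mu_1\le\mu_2$ in $\I_e$ let
\[
\Delta(\mu_1,\mu_2)=\sum_{x\in V}[\mu_2(\eta(x))-\mu_1(\eta(x))].
\]
This is the mean number of discrepancies in any ordered coupling. It is additive
along chains, and vanishes only if $\mu_1=\mu_2$. If it is finite, it is an
integer. Indeed, take an invariant ordered coupling, by (F4) and (F1). Its
number of discrepancies is finite and conserved. Conditioning on one value of
this number does not change the marginals, by (F2), so that value is
$\Delta(\mu_1,\mu_2)$.

Assume $\rho^-<\rho^+$, so that $\mu\le\tau\mu$; otherwise use $\tau^{-1}$ in
place of $\tau$. The sum telescopes to $\Delta(\mu,\tau\mu)=k$, so
$k\in\{1,2\}$. Let $\mu'\in\Io$ have the same shock. Its translates
$\tau_n\mu'$ increase from $\nu_{\rho^-}$ to $\nu_{\rho^+}$, and each is
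comparable with $\mu$ by Corollary \ref{cor:entropy}. They are not all above
$\mu$, nor all below, since $\mu\not\le\nu_{\rho^-}$ and
$\nu_{\rho^+}\not\le\mu$. The least $n$ with $\mu\le\tau_n\mu'$ therefore
satisfies $\mu\le\tau_n\mu'<\tau\mu$. The measures of $\Io$ in this interval are
totally ordered, and on them $\Delta(\mu,\cdot)$ is strictly increasing with
values in $\{0,\dots,k-1\}$. So there are at most $k$ orbits.

Let $k=2$. Consider the triples $\eta\le\zeta\le\xi$ in which $\zeta$ differs
from each of $\eta$ and $\xi$ at no more than one site. They form a closed
absorbing set. By the first paragraph, this set carries a law with outer
marginals $\mu$ and $\tau\mu$. By (F1) it carries an invariant one. By (F3) it
carries an extremal one, because $\mu$ and $\tau\mu$ are extremal. The middle
marginal $\mu'$ is then in $\I_e$. The numbers $\Delta(\mu,\mu')$ and
$\Delta(\mu',\tau\mu)$ are at most $1$ and add up to $2$, so
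$\mu<\mu'<\tau\mu$. Thus $\mu'$ has the same shock as $\mu$ and is not one of
its translates. Finally, $\zeta\in\X_2$ whenever $\eta\in\X_2$.
\end{proof}

\subsection{Step five}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Put $A=\gamma_0+\gamma_1\ge0$ and $B=\gamma_0-\gamma_1$. In the notation of
Subsection \ref{sub:par}, $4G=A(1-u^2-v^2)+2Buv$. By \eqref{eq:v},
$v^2=(1-u^2)(1-w)/(1+w)$, and so
\begin{equation}\label{eq:G}
G=\frac{1-u^2}{2(1+w)}\,(Aw+\beta Bu).
\end{equation}
Statements (i)--(iv) are read off from this formula: we have
$w(0)=\sqrt{1-\beta^2}$; the last factor equals
$2(q\gamma_0+p\gamma_1)/(p+q)$ at $u=-1$; $w=|u|$ when $q=0$; and
\eqref{eq:zero} means $A=\beta B=0$.

We prove (v). If $\beta=0$, then $A>0$ and $G=A(1-u^2)/4$, so $\rho=1/2$ is the
only solution. Let $0<\beta<1$. Then \eqref{eq:G} reads
$2\beta^2G=(1-w)(Aw+\beta Bu)$. The densities $\rho+1$ and $\rho$ correspond to
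$u_\pm=(t\pm1)/2$, where $t=2\rho-1\in(-1,1)$. Put $w_\pm=w(u_\pm)$ and
$h(t)=w_++w_--1$. From $w_+^2-w_-^2=\beta^2t$ we get $w_+-w_-=\beta^2t/(1+h)$,
and therefore
\begin{equation}\label{eq:difference}
4\beta(1+h)\,[G(\rho+1)-G(\rho)]=B\,Q-2A\beta\,t\,h,
\end{equation}
where
\[
Q(t)=2(1+h)\,[u_+(1-w_+)-u_-(1-w_-)]=1-h^2-\beta^2t^2 .
\]
The first expression shows that $Q>0$, since $u_-<0<u_+$ and $w_\pm<1$. If
$A=0$, then $B\ne0$ and \eqref{eq:difference} never vanishes. If $A>0$, it
vanishes iff
\begin{equation}\label{eq:root}
\frac{2\beta\,t\,h(t)}{1-h(t)^2-\beta^2t^2}=\frac BA .
\end{equation}
The function $h$ is even and convex, because $w$ is, and
$h(0)=\sqrt{4-3\beta^2}-1>0$. So on $[0,1)$ the numerator in \eqref{eq:root}
increases strictly from $0$, while the positive denominator decreases. The left
side is odd, hence strictly increasing on $(-1,1)$, and there is at most one
solution.
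\end{proof}

\subsection{The explicit cases}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(i) For $\mu\in Bl_2$ we have $\mu(j_z)=G(0)=0$. Summing over $z$ gives
\[
\sum_{z,i}\gamma_i\,\mu\big(\eta(z,i)[1-\eta(z+1,i)]\big)=l_0+l_1<\infty .
\]
So each lane is a.s.\ constant near each end, and the end densities force
$\eta\in\X_2$.

(ii) The measure $m$ satisfies detailed balance and is carried by $\X_2$, so the
two conditioned measures are invariant. Their extremal components lie in $Bl_2$
and have $H=0$, respectively $H=1$. Since $H(\tau\eta)=H(\eta)+2$ and there are
only two orbits, each has a single component, and these represent the two
orbits.

(iii) We have $\Rr'=\emptyset$ by Theorem \ref{thm:main}(d). Let $B=0<A$ and
$0<\beta<1$. Then \eqref{eq:root} gives $\rho=1/2$, and $2\beta^2G=Aw(1-w)$. On
$[1/2,3/2]$ the variable $w$ ranges over $[w(0),w(1/2)]$, and $w(1/2)>1/2$. So
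$G-G(1/2)$ takes both signs there if $w(0)+w(1/2)<1$. This condition means
$\beta^4+56\beta^2>48$, that is, $\beta>\beta_0$, or $q/p<r_0$. The root of
\eqref{eq:root} depends continuously on $(B/A,\beta)$, so the change of sign
persists for nearby parameters. It rules out \eqref{eq:entropy}.

(iv) Since $G(1)=0$, no element of $\Io$ has the shock $(0,2)$. The conditions
on the drifts are necessary by \eqref{eq:entropy} and Proposition
\ref{prop:flux}(iii). Conversely, if lane $0$ is empty or lane $1$ is full, the
other lane evolves as a single-lane SEP. When its drift is not zero, it has
extremal blocking measures \cite{lig76}. These give elements of $\I_e$ with the
stated shocks, and by Theorem \ref{thm:main}(i) there are no others.
\end{proof}

\end{document}
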